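\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\kos}{/\!\!/}
\newcommand{\y}{{\mathbf y}}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Level}{Level}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The cochain type level of a pull-back]
{Sharp bounds for the cochain type level of a pull-back fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

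\footnote[0]{{\it 2020 Mathematics Subject Classification}: 16E45, 18G80, 55R20, 55P35.\\
{\it Key words and phrases.} Level, Koszul object, pull-back fibration, Loewy length, loop space.}

\begin{abstract}
Let $\varphi : X\to B$ be a map to a simply-connected space with polynomial
cohomology. We show that the cochain type level of a fibration pulled back along
$\varphi$, whenever it is finite, is at most one more than the number of
generators of the algebra $\im\varphi^*$. The field is arbitrary and no formality
is assumed. If $H^*(B)$ is finitely generated, the bound is attained for every
possible kernel of $\varphi^*$. In characteristic zero we find the optimal bound
for every simply-connected $B$. In both cases it is the Loewy length of a Hopf
subalgebra of $H_*(\Omega B)$. An example shows that this formula fails for
general $B$ in each positive characteristic.
\end{abstract}

\maketitle

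\section{Introduction}

The {\it level} of a differential graded (DG) module, introduced by Avramov,
Buchweitz, Iyengar and Miller \cite{ABIM}, counts the extensions needed to obtain
the module from free ones, up to retracts. Kuribayashi \cite{K1,K2} applied it to
the $C^*(X)$-module $C^*(Y)$ given by a map $Y\to X$, and called the resulting
invariant the {\it cochain type level}.

The main result of \cite{K2}, Theorem 2.2 there, concerns the pull-back
$E_\varphi$ of a fibration $q:E\to B$ along $\varphi:X\to B$, where $H^*(B)$ is
polynomial. It gives a bound $m-\dim\Gamma+1$, in which $m$ is a number of
polynomial generators and $\Gamma$ is a space of generators killed by
$\varphi^*$. The spaces $E$, $B$ and $X$ are required to be formal, and the pair
$(q,\varphi)$ to be relatively formalizable. Moreover, either $H^*(E)$ must be
finite over the subalgebra generated by $\Gamma$, or $q$ must be a diagonal map.
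The later paper \cite{K3} gives a criterion for the level to be finite. It also
computes the level of the iterated diagonal of $BG$ when $H^*(BG)$ is polynomial
on generators of even degree, and gives only estimates when there are generators
of odd degree.

In this paper we remove the formality assumptions and the two alternative
conditions on $q$; see Theorem \ref{thm:upper}. A refinement, Theorem
\ref{thm:ideal}, lowers the bound, in some cases by an arbitrarily large amount.
It also settles the case of the diagonal left open in \cite{K3}.

We then ask for the best bound that depends only on $B$ and $\Ker\varphi^*$.
Theorem \ref{thm:sharp} gives the answer for every $B$ with polynomial cohomology
over any field, and for every simply-connected $B$ in characteristic zero. For
the remaining spaces we obtain only a lower bound, which can be strict; see
Proposition \ref{prop:fail}.

The argument in \cite{K2} uses formality to pass to cohomology, and then the
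two-sided Koszul resolution of Baum and Smith \cite{BS}. We build the
corresponding Koszul object on the cochains themselves, using their
$E_\infty$-structure. This is close in spirit to the resolutions with cup-one
products of Gugenheim and May \cite{GM}. General level estimates for Koszul
objects are due to Letz and Stephan \cite{LS}. Our lower bounds rest on the work
of Browder \cite{Br} and Smith \cite{Sm} on fibrations of H-spaces.

\section{Levels of pull-backs and main theorems}

Coefficients are taken in a field $\K$. Spaces are connected, have the homotopy
type of CW complexes and have cohomology of finite type. The space $B$ is always
simply-connected. For a connected graded algebra $A$, we write $A^+$ for the
augmentation ideal and put $QA=A^+/(A^+)^2$.

Let $M$ be a DG module over a DG algebra $A$. Then $\level_A(M)$ is the least $n$
such that $M$ is a retract, in the derived category $\D(A)$, of an iterated
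extension of $n$ objects, each a finite direct sum of shifts of $A$. Allowing
arbitrary direct sums, as in \cite{Ch}, we obtain a number
$\Level_A(M)\leq\level_A(M)$. For a map $Y\to X$ we put
$$
\level_X(Y)=\level_{C^*(X)}(C^*(Y)),\qquad \Level_X(Y)=\Level_{C^*(X)}(C^*(Y)).
$$
The first of these is the cochain type level of \cite{K2}.

We consider pull-back diagrams
$$
\xymatrix@C25pt@R18pt{
E_\varphi \ar[r]\ar[d] & E\ar[d]^{q}\\
X\ar[r]^{\varphi} & B}
$$
in which $q$ is a fibration with fibre $F$. When $q$ is the path fibration,
$E_\varphi$ is the homotopy fibre $F_\varphi$. Known results give the following
relation between the two invariants.

\begin{prop}\label{prop:finite}
The number $\level_X(E_\varphi)$ is finite if and only if $\dim H^*(F)<\infty$.
In that case $\level_X(E_\varphi)=\Level_X(E_\varphi)$.
\end{prop}

The invariant $\Level$ is unchanged by an extension of the coefficient field:
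extend scalars for one inequality and restrict them for the other. The other
numbers below are unchanged as well. Thus there is no loss in assuming from now
on that $\K$ is $\Q$ or $\F_p$.

Our first result is the upper bound.

\begin{thm}\label{thm:upper}
Suppose that $H^*(B)$ is a polynomial algebra, on finitely or infinitely many
generators, and put $r=\dim Q(\im\varphi^*)$. Then, for every fibration $q$,
$$
\Level_X(E_\varphi)\leq r+1 .
$$
Hence $\level_X(E_\varphi)\leq r+1$ whenever this level is finite.
\end{thm}

The bound can be refined by using the ring structures of $H^*(E)$ and $H^*(X)$.
For maps $f,g:Z\to B$, let $Y(f,g)\to Z$ be their homotopy equalizer, that is,
the pull-back of $B^{[0,1]}\to B\times B$ along $(f,g)$. Let
$J(f,g)\subset H^*(Z)$ be the ideal generated by the classes $f^*b-g^*b$ with
$b\in H^*(B)$.

\begin{thm}\label{thm:ideal}
Suppose that $H^*(B)$ is a polynomial algebra on finitely many generators. For
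maps $f,g:E\times X\to B$, put $J=J(f,g)$ and
$$
\nu=\dim\ J\big/\big(H^+(E\times X)\cdot J+J\cap(H^*(E)\otimes1)\big).
$$
Then $\Level_X(Y(f,g))\leq\nu+1$.
\end{thm}

For $f=q\circ\mathrm{pr}_1$ and $g=\varphi\circ\mathrm{pr}_2$ we have
$Y(f,g)\simeq E_\varphi$ over $X$, and the proof of Theorem \ref{thm:upper} shows
that $\nu\leq r$. When $E$ is a point, we also get exact values.

\begin{cor}\label{cor:eq}
Let $B$ be as in Theorem \ref{thm:ideal}, let $f,g:X\to B$ be maps, and let $\mu$
be the minimal number of generators of the ideal $J(f,g)$. Then
$$
\level_X(Y(f,g))\leq\mu+1 .
$$
Equality holds if $\mu\leq1$ or if $J(f,g)$ is generated by a homogeneous regular
sequence.
\end{cor}

\begin{rem}
These results contain \cite[Theorem 2.2]{K2}. Under condition (i) of that
theorem, $H^*(E)$ is finite over $H^*(B)$, so that $\dim H^*(F)<\infty$, and
$r\leq m-\dim\Gamma$. Under condition (ii), $E_\varphi$ is the homotopy equalizer
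of the two components of a map $X\to B'\times B'$, and $\mu\leq m-\dim\Gamma$.
\end{rem}

We turn to optimality, and now allow any simply-connected $B$. Call a graded
ideal $I\subset H^+(B)$ {\it closed} if it is stable under the Steenrod
operations; for $\K=\Q$ this is no condition. The kernel of any $\varphi^*$ is
closed. Put
$$
L(B,I)=\sup\{\Level_X(E_\varphi)\mid q \text{ is arbitrary and } \varphi^*I=0\}.
$$
The cohomology suspension $\sigma:H^+(B)\to H^{*-1}(\Omega B)$ has primitive
values. Therefore the ideal $(\sigma I)$ is a Hopf ideal, and
$$
\A(I)=\big(H^*(\Omega B)/(\sigma I)\big)^\vee
$$
is a Hopf subalgebra of $H_*(\Omega B)$. The {\it Loewy length} $\ell\ell\,A$ of
a connected algebra $A$ is the least $n$ with $(A^+)^n=0$, or $\infty$ if there is
none.

\begin{thm}\label{thm:sharp}
Let $B$ be simply-connected and let $I\subset H^+(B)$ be a closed ideal.

{\em (1)} There is a map $\psi:W\to B$ with $W$ simply-connected, $\psi^*I=0$ and
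$\Level_W(F_\psi)\geq\ell\ell\,\A(I)$. In particular,
$L(B,I)\geq\ell\ell\,\A(I)$.

{\em (2)} If $H^*(B)$ is a polynomial algebra, then
$$
L(B,I)=\ell\ell\,\A(I)=\dim Q(H^*(B)/I)+1 .
$$

{\em (3)} If $\K=\Q$, then $L(B,I)=\ell\ell\,\A(I)$ for every $B$. Explicitly, let
$\pi_I\subset\pi_*(B)\otimes\Q$ be the subspace on which all classes in $I$
vanish. The common value is $\dim\pi_I+1$ if $\pi_I$ is concentrated in even
degrees, and is $\infty$ otherwise.
\end{thm}

Suppose that $H^*(B)$ is a finitely generated polynomial algebra and that
$\varphi:X\to B$ is any map. Take $I=\Ker\varphi^*$. The map
$\varphi\vee\psi:X\vee W\to B$ has the same kernel as $\varphi$. Its homotopy
fibre has cochain type level exactly $r+1$, since restriction to $W$ cannot
increase the level. Thus Theorem \ref{thm:upper} cannot be improved for any such
$B$ and any kernel.

Parts (2) and (3) suggest that $L(B,I)=\ell\ell\,\A(I)$ always holds. This is
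false.

\begin{prop}\label{prop:fail}
Let $B$ be the fifth Postnikov section of $\CP^2$, let $\K=\F_p$ and let
$I=H^{>4}(B)$. Then $\ell\ell\,\A(I)\leq p+1<2p\leq L(B,I)$.
\end{prop}

In this example $H^*(\Omega B)$ is infinite dimensional, and the lower bound is a
statement about $\Level$. We do not determine $L(B,I)$ for general $B$ in
positive characteristic.

The paper is organized as follows. Section 3 collects facts on levels and Koszul
objects. The upper bounds are proved in Section 4 and illustrated in Section 5.
Theorem \ref{thm:sharp} is proved in Section 6 and Proposition \ref{prop:fail} in
Section 7.

\section{Preliminaries}

The cochain algebra of a space is naturally an $E_\infty$-algebra \cite{Ma}. For
an $E_\infty$-algebra $T$, the category $\D(T)$ is the homotopy category of a
stable symmetric monoidal $\infty$-category, and base change along a map of
$E_\infty$-algebras is symmetric monoidal \cite[Sections 4.5 and 7.1]{Lu}. All
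tensor products are derived. Since $B$ is simply-connected and our spaces are of
finite type, the K\"unneth and Eilenberg--Moore theorems give equivalences of
$E_\infty$-algebras
$$
C^*(E)\otimes C^*(X)\simeq C^*(E\times X),\qquad
C^*(E)\otimes_{C^*(B)}C^*(X)\simeq C^*(E_\varphi).
$$

The invariant $\Level$ does not increase under base change, retracts or direct
sums of shifts. A {\it ghost} is a morphism in $\D(T)$ which is zero on
cohomology. We use the ghost lemma \cite{Ch} in the following form: if
$\Level_T(M)\leq n$, then every composite of $n$ ghosts vanishes after
composition with any morphism from $M$.

\begin{proof}[Proof of Proposition \ref{prop:finite}]
An object has finite level if and only if it is compact. If
$\dim H^*(F)<\infty$, then $C^*(E)$ is compact over $C^*(B)$ by
\cite[Corollary 2.6(2)]{K3}. Its base change $C^*(E_\varphi)$ is then compact
over $C^*(X)$. Conversely, if $C^*(E_\varphi)$ is compact, then
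$$
C^*(E_\varphi)\otimes_{C^*(X)}\K\simeq C^*(E)\otimes_{C^*(B)}\K\simeq C^*(F)
$$
has finite dimensional cohomology. On compact objects $\level$ and $\Level$ agree
by \cite[Proposition 2.2.4]{BV}.
\end{proof}

A class $y\in H^d(T)$ acts naturally on every object of $\D(T)$. Define $T\kos y$
by the triangle
$$
\Sigma^{-d}T\xrightarrow{\ y\ }T\xrightarrow{\ i\ }T\kos y
\xrightarrow{\ \partial\ }\Sigma^{1-d}T .
$$
For a finite sequence $\y=(y_1,\dots,y_n)$, the {\it Koszul object} is
$$
T\kos\y=T\kos y_1\otimes_T\cdots\otimes_TT\kos y_n .
$$
For an infinite sequence we take the homotopy colimit along the maps $i$. The
construction commutes with base change and does not depend on the order. It has
the following properties.

\smallskip\noindent
(K1) If $\y$ is a regular sequence in $H(T)$, then $H(T\kos\y)=H(T)/(\y)$.

\noindent
(K2) If $\y$ has length $n$, then $T\kos\y$ has a filtration with $n+1$ layers,
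each a finite sum of shifts of $T$.

\noindent
(K3) If $y$ acts as zero on $M$, then
$M\otimes_TT\kos y\cong M\oplus\Sigma^{1-d}M$.

\smallskip\noindent
Properties (K1) and (K3) follow from the defining triangle. For (K2), take the
tensor product of the two-step filtrations $T\to T\kos y_j$; see also \cite{LS}.

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:ideal}}

The next proposition takes the place of formality.

\begin{prop}\label{prop:koszul}
Suppose that $H^*(B)=\K[u_1,u_2,\dots]$. For maps $f,g:Z\to B$, put
$\delta_j=f^*u_j-g^*u_j$. Then
$$
C^*(Y(f,g))\cong C^*(Z)\kos(\delta_1,\delta_2,\dots)\quad\text{in }\D(C^*(Z)).
$$
\end{prop}

\begin{proof}
By the Eilenberg--Moore theorem and base change, it suffices to treat the two
projections from $Z=B\times B$. In that case $Y(f,g)\simeq B$. Put
$T=C^*(B\times B)$, and regard $R=C^*(B)$ as a $T$-algebra via the diagonal.

The class $\delta_j=u_j\otimes1-1\otimes u_j$ vanishes in $H(R)$, so the unit
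$T\to R$ extends to a morphism of $T$-modules $T\kos\delta_j\to R$. Multiplying
these in $R$, we get morphisms $T\kos(\delta_1,\dots,\delta_n)\to R$, each of
which extends the previous one. Hence there is a morphism
$T\kos(\delta_1,\delta_2,\dots)\to R$ which extends the unit. The $\delta_j$ form
a regular sequence generating the kernel of the surjection $H(T)\to H(R)$. By
(K1), the morphism is an isomorphism on cohomology.
\end{proof}

\begin{lem}\label{lem:count}
Let $\y$ be a finite or infinite sequence of homogeneous classes in
$H^*(E\times X)$. If all but $n$ of them lie in $H^*(E)\otimes1$, then
$$
\Level_{C^*(X)}\big(C^*(E\times X)\kos\y\big)\leq n+1 .
$$
\end{lem}

\begin{proof}
Put $S=C^*(X)$ and $T=C^*(E)\otimes S$. Let $\y'$ consist of the $n$ exceptional
classes, and let $N$ be the Koszul object over $C^*(E)$ on the others. By base
change,
$$
T\kos\y\cong(N\otimes S)\otimes_TT\kos\y' .
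$$
By (K2), this object has a filtration with $n+1$ layers, each a sum of shifts of
$N\otimes S$. Since $\K$ is a field, $N\otimes S\cong H(N)\otimes S$ in $\D(S)$,
and the latter is a direct sum of shifts of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $r<\infty$. The space $Q(\im\varphi^*)$ is the quotient of
$QH^*(B)$ by the image of $\Ker\varphi^*$. Hence we can choose polynomial
generators $u_j$ of $H^*(B)$ with $\varphi^*u_j=0$ for $j>r$. By Proposition
\ref{prop:koszul}, $C^*(E_\varphi)$ is the Koszul object over $C^*(E\times X)$ on
the classes
$$
\delta_j=q^*u_j\otimes1-1\otimes\varphi^*u_j .
$$
For $j>r$ these lie in $H^*(E)\otimes1$, so Lemma \ref{lem:count} gives the
bound. The last assertion follows from Proposition \ref{prop:finite}.
\end{proof}

For Theorem \ref{thm:ideal} we have to change the generators of an ideal. Over a
commutative ring this does not affect the level of the Koszul complex
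\cite[Lemma 4.1]{AG}. Over an $E_\infty$-algebra, however, $y$ need not act as
zero on $T\kos y$. The obstruction is known to be a power operation; see for
example \cite{Bu}. It disappears when the ideal is closed.

\begin{lem}\label{lem:null}
Let $T=C^*(Z)$, and let $J\subset H^+(Z)$ be a closed ideal generated by
homogeneous classes $\y=(y_1,\dots,y_n)$, of even degrees unless $\K=\F_2$. Then
every element of $J$ acts as zero on $T\kos\y$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $y_j$. Put $U=C^*(K(\K,d))$ and let $\iota$ be the
fundamental class. By the parity assumption, $\iota$ is not a zero-divisor in
$H(U)$. Thus $i:U\to U\kos\iota$ is surjective on cohomology. The action of
$\iota$ on $U\kos\iota$ vanishes after precomposition with $i$, so it factors
through $\partial$. By the surjectivity, it equals $i\circ c\circ\partial$ for
some $c\in H^{2d-1}(U)$. The class $c$ is a polynomial without constant term in
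Steenrod operations on $\iota$.

Change base along the map $Z\to K(\K,d)$ which represents $y_j$. We find that
$y_j$ acts on $T\kos y_j$ as $c_j\cdot i\partial$, where $c_j\in J$ because $J$ is
closed. Let $\epsilon_j$ be the graded endomorphism of $T\kos\y$ induced by
$i\partial$ on the $j$th factor. Then $y_j$ acts on $T\kos\y$ as
$\pm c_j\epsilon_j$.

We have $\epsilon_j^2=0$, and the $\epsilon_j$ commute up to sign with each other
and with the action of $H(T)$. Let $\mathcal E$ be the ring of graded
endomorphisms of $T\kos\y$ generated by this action and the $\epsilon_j$. The
ideal $\mathfrak e=(\epsilon_1,\dots,\epsilon_n)$ of $\mathcal E$ satisfies
$\mathfrak e^{n+1}=0$. We have shown that
$J\mathcal E\subset\mathfrak e\,J\mathcal E$. Hence $J\mathcal E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Put $T=C^*(E\times X)$ and $M=C^*(Y(f,g))$. The ideal $J$ is closed by the Cartan
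formula. It is generated by the finitely many classes $\delta_j$ of Proposition
\ref{prop:koszul}, which have even degrees unless $\K=\F_2$.

Let $\y$ be any other finite sequence of homogeneous generators of $J$ which
satisfies the same parity condition. Lemma \ref{lem:null} applies both to
$T\kos\y$ and to $M\cong T\kos(\delta_1,\delta_2,\dots)$. By (K3), the object
$M\otimes_TT\kos\y$ is a non-empty finite sum of shifts of $M$, and also one of
shifts of $T\kos\y$. Therefore
\begin{equation}\label{eq:same}
\Level_{C^*(X)}(M)=\Level_{C^*(X)}(T\kos\y).
\end{equation}

The space $J/H^+(E\times X)J$ is spanned by the $\delta_j$. Choose a homogeneous
basis of it which extends a basis of the image of $J\cap(H^*(E)\otimes1)$. Lift
this basis to a sequence $\y$ in $J$ with all but $\nu$ members in
$H^*(E)\otimes1$. The sequence satisfies the parity condition, and it generates
$J$ by the graded Nakayama lemma. Now \eqref{eq:same} and Lemma \ref{lem:count}
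give the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eq}]
The fibre of $Y(f,g)\to X$ is $\Omega B$, whose cohomology is finite dimensional.
So the inequality follows from Proposition \ref{prop:finite} and Theorem
\ref{thm:ideal} with $E$ a point.

Put $T=C^*(X)$ and $J=J(f,g)$. The level is at least one, which settles the case
$\mu=0$. If it is exactly one, then $H^*(Y(f,g))$ is a non-zero graded projective
$H^*(X)$-module, and hence is free. Since $J$ annihilates it, we get $J=0$. This
settles the case $\mu=1$.

Suppose that $J$ is generated by a regular sequence $\y$ of length $n$. Then
$n\geq\mu$, and regularity forces the parity condition. By (K1), each of the
morphisms
$$
1\otimes\partial:T\kos(y_1,\dots,y_j)\longrightarrow
\Sigma^{1-\deg y_j}\,T\kos(y_1,\dots,y_{j-1})
$$
is a ghost. Their composite is $\partial\otimes\cdots\otimes\partial$. It is
non-zero, because each $\partial$ becomes a split surjection onto a shift of $\K$
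after applying $-\otimes_T\K$. The ghost lemma gives
$\Level_T(T\kos\y)\geq n+1$, and \eqref{eq:same} completes the proof.
\end{proof}

\section{Examples}

\begin{ex}
Let $G$ be a connected Lie group with $H^*(BG)$ polynomial, for instance $SO(n)$
with $\K=\F_2$. Let $P\to X$ be a principal $G$-bundle over an arbitrary space,
with classifying map $\varphi$. Then $P\simeq Y(\varphi,*)$. Hence
$\level_X(P)\leq\mu+1$, where $\mu$ is the minimal number of generators of the
ideal generated by the characteristic classes of positive degree. The level is
one if this ideal is zero, and two if it is non-zero and principal. For $X=S^4$
we recover the computation in \cite[Remark 2.4]{K2}.
\end{ex}

\begin{ex}
Let $\K=\Q$, $B=K(\Z,2)\times K(\Z,4)^{m-1}$ and $X=(\CP^\infty)^m$. Define
$\varphi$ by the classes $x_1,x_1x_2,\dots,x_1x_m$, where the $x_j$ are the
standard generators of $H^*(X)$. The map $\varphi^*$ is injective, so the bound
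of \cite{K2} for the homotopy fibre is $m+1$. The ideal $J(\varphi,*)$ is
$(x_1)$, so $\level_X(F_\varphi)=2$.
\end{ex}

\begin{ex}
Let $H^*(B)$ be polynomial on $m$ generators of arbitrary degrees, and let
$n\geq2$. The diagonal $B\to B^n$ is the homotopy equalizer of the projections
$B^n\to B^{n-1}$ which omit the first and the last coordinate. Its ideal is
generated by a regular sequence of length $(n-1)m$. Therefore
$$
\level_{B^n}(B)=(n-1)m+1 .
$$
For $B=BG$, the upper bound is in \cite[Proposition 2.12]{K3}, where equality is
proved only for generators of even degree. For $G=SO(3)$, $\K=\F_2$ and $n=2$,
that paper places the level between $2$ and $3$. We see that it is $3$.
\end{ex}

\section{Proof of Theorem \ref{thm:sharp}}

Let $X$ be simply-connected. We identify $H^*(\Omega X)$ with the cohomology of
the bar construction of $C^*(X)$. Let $\mathcal F_j\subset H^*(\Omega X)$ consist
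of the classes represented by sums of words of length at most $j$. The following
lemma is a cochain counterpart of the estimate for the E-category in
\cite[Theorem 2.7]{K2}; compare also the duality in \cite[Theorem 2.4]{K3}.

\begin{lem}\label{lem:bar}
Let $\varphi:X\to B$ be a map of simply-connected spaces, and suppose that
$\Level_X(F_\varphi)\leq n$. Then $\im(\Omega\varphi)^*\subset\mathcal F_{n-1}$,
and the subalgebra $\im(\Omega\varphi)_*$ of $H_*(\Omega B)$ has Loewy length at
most $n$.
\end{lem}

\begin{proof}
Put $S=C^*(X)$. Let $\mathbb B\simeq\K$ be the bar resolution over $S$, and let
$\mathbb B_j$ be its submodule of words of length at most $j$, with
$\mathbb B_{-1}=0$. The standard $\K$-linear contraction $h$ of $\mathbb B$ raises
length by one. If $j\geq0$ and $dz\in\mathbb B_{j-1}$, it follows that
$z\equiv dhz$ modulo $\mathbb B_j$. Thus each projection
$\mathbb B/\mathbb B_{j-1}\to\mathbb B/\mathbb B_j$ is a ghost.

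Restriction to a base point gives a morphism $C^*(F_\varphi)\to\K\simeq\mathbb B$
in $\D(S)$. By the ghost lemma its composite with
$\mathbb B\to\mathbb B/\mathbb B_{n-1}$ vanishes, so it factors through
$\mathbb B_{n-1}$. Apply $-\otimes_S\K$. By naturality of the Eilenberg--Moore
isomorphism, the induced map on cohomology is $(\Omega\varphi)^*$, up to inversion
of loops. This proves the first assertion.

In Adams' cobar construction \cite{Ad}, a product of $n$ classes of positive
degree in $H_*(\Omega X)$ is represented by words of length at least $n$. It
therefore pairs trivially with $\mathcal F_{n-1}$. By the first assertion, it is
killed by $(\Omega\varphi)_*$.
\end{proof}

In positive characteristic we use the following result. It is due to Browder
\cite{Br} for $n=1$, and to Smith \cite[Chapter II, Proposition 7.3*]{Sm} for
$n\geq2$; see also \cite{CCS}.

\begin{thm}\label{thm:BS}
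Let $\K=\F_p$ and $n\geq1$. Let $Z\to Y\xrightarrow{f}K(\F_p,n)$ be a fibration of
connected loop spaces and loop maps, of finite type. Then the kernel of
$H^*(Y)\to H^*(Z)$ is the ideal generated by $f^*H^+(K(\F_p,n))$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) By Lemma \ref{lem:bar}, it suffices to find $\psi:W\to B$ with $W$
simply-connected, $\psi^*I=0$ and $\im(\Omega\psi)_*=\A(I)$.

Suppose first that $\K=\F_p$. Choose a homogeneous basis $y_1,y_2,\dots$ of $I$,
ordered by degree. Let $\psi:W\to B$ be the homotopy fibre of the map
$B\to\prod_jK(\F_p,\deg y_j)$ which these classes define. Let $W_j$ be the fibre
obtained from the first $j$ factors, so that $W_0=B$. All these spaces are of
finite type. They are simply-connected, because the $y_j$ of degree two are
linearly independent in $\mathrm{Hom}(\pi_2(B),\F_p)$. Clearly $\psi^*I=0$, and so
$(\sigma I)\subset\Ker(\Omega\psi)^*$.

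We show by induction on $j$ that the kernel of
$H^*(\Omega B)\to H^*(\Omega W_j)$ is contained in $(\sigma I)$. Let $A_j$ be the
image of this map. Consider the fibration
$$
\Omega W_{j+1}\longrightarrow\Omega W_j\xrightarrow{\ f\ }K(\F_p,\deg y_{j+1}-1).
$$
The algebra $D=\im f^*$ is generated by the images of the classes
$\sigma(\theta y_{j+1})$, where $\theta$ runs through the Steenrod operations.
These classes lie in $\sigma I$, and in particular $D\subset A_j$. By \cite{MM},
$H^*(\Omega W_j)$ is a free module over its Hopf subalgebra $A_j$, with a basis
containing $1$. Hence
$$
A_j\cap D^+H^*(\Omega W_j)=D^+A_j .
$$
Theorem \ref{thm:BS} now shows that the kernel of $A_j\to H^*(\Omega W_{j+1})$ is
generated by images of classes in $\sigma I$. This completes the induction.

In any given range of degrees, $W\to W_j$ is an equivalence for $j$ large enough.
Thus $\Ker(\Omega\psi)^*=(\sigma I)$, and dually $\im(\Omega\psi)_*=\A(I)$.

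Suppose next that $\K=\Q$. By \cite{MM}, $H_*(\Omega B)$ is the enveloping algebra
of its Lie algebra of primitives $\mathfrak g=\pi_*(\Omega B)\otimes\Q$. Likewise
$\A(I)$ is the enveloping algebra of $\mathfrak g_I=\mathfrak g\cap\A(I)$.
Primitive homology classes vanish on decomposables. So $\mathfrak g_I$ is the
annihilator of $\sigma I$ in $\mathfrak g$, that is, the desuspension of $\pi_I$.
Let $\psi:W\to B$ be a map from a wedge of spheres representing a basis of
$\pi_I$. Then $\psi^*I=0$, so $\im(\Omega\psi)_*\subset\A(I)$. The image contains
$\mathfrak g_I$, so it equals $\A(I)$.

\smallskip
(2) Put $r=\dim Q(H^*(B)/I)$. By (1) and Theorem \ref{thm:upper},
$$
\ell\ell\,\A(I)\leq L(B,I)\leq r+1 .
$$
It remains to show that $\ell\ell\,\A(I)\geq r+1$.

Choose polynomial generators $u_j$ of $H^*(B)$ such that those lying in $I$ span
the image of $I$ in $QH^*(B)$. Exactly $r$ generators lie outside $I$. Put
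$z_j=\sigma u_j$. Since $\sigma$ kills decomposables, $\sigma I$ is spanned by the
$z_j$ with $u_j\in I$.

The Eilenberg--Moore spectral sequence for $\Omega B$ has as $E_2$-term the
exterior algebra on classes of length one, and hence collapses. So the
square-free monomials in the $z_j$ form a basis of $H^*(\Omega B)$. If
$\K\neq\F_2$, then $z_j^2=0$. If $\K=\F_2$, then
$z_j^2=\sigma(Sq^{\deg u_j-1}u_j)$. This is a linear combination of the $z_k$,
and it lies in $\sigma I$ when $u_j\in I$. Eliminating squares one at a time, we
see that $(\sigma I)$ is spanned by the basis monomials which have a factor $z_j$
with $u_j\in I$.

It follows that the $r$ remaining classes $z_j$ are linearly independent modulo
$(\sigma I)$. Take finitely many of them, say $z_1,\dots,z_s$, and choose
homogeneous elements $a_1,\dots,a_s\in\A(I)^+$ with
$\langle z_j,a_k\rangle=\delta_{jk}$. Since the $z_j$ are primitive,
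$$
\langle z_1\cdots z_s,\ a_1\cdots a_s\rangle=\pm1 .
$$
Thus $\ell\ell\,\A(I)\geq s+1$ for every finite $s\leq r$.

\smallskip
(3) By the Poincar\'e--Birkhoff--Witt theorem, the Loewy length of
$\A(I)=U\mathfrak g_I$ is infinite unless $\mathfrak g_I$ is finite dimensional
and concentrated in odd degrees. If it is infinite, we are done by (1). Otherwise
put $r=\dim\mathfrak g_I=\dim\pi_I$. Then $\A(I)$ is an exterior algebra of Loewy
length $r+1$, and we must prove that $L(B,I)\leq r+1$.

Choose homogeneous classes $y_j\in I$ which give a basis of the graded dual of
$(\pi_*(B)\otimes\Q)/\pi_I$. They define a map from the rationalization,
$$
\kappa:B_\Q\longrightarrow\prod_jK(\Q,\deg y_j),
$$
which is surjective on homotopy groups. Its homotopy fibre $B'$ is
simply-connected, and $\pi_*(B')=\pi_I$ lies in even degrees. So $H^*(B')$ is
polynomial on $r$ generators.

If $\varphi^*I=0$, then the composite of $X\to B_\Q$ with $\kappa$ is
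null-homotopic. Hence $X\to B_\Q$ lifts to a map $\varphi':X\to B'$. Let
$E'\to B'$ be the homotopy pull-back of $E\to B_\Q$. Since
$C^*(B_\Q)\simeq C^*(B)$, the Eilenberg--Moore theorem gives
$$
C^*(E'_{\varphi'})\simeq C^*(E')\otimes_{C^*(B')}C^*(X)
\simeq C^*(E)\otimes_{C^*(B)}C^*(X)\simeq C^*(E_\varphi)
$$
over $C^*(X)$. Theorem \ref{thm:upper}, applied to $\varphi'$, yields
$\Level_X(E_\varphi)\leq r+1$.
\end{proof}

\section{Proof of Proposition \ref{prop:fail}}

The space $B$ is the homotopy fibre of $x^3:\CP^\infty\to K(\Z,6)$, where $x$
generates $H^2(\CP^\infty;\Z)$. The Postnikov map $\varphi:\CP^2\to B$ satisfies
$\varphi^*I=0$. On the fibres over $\CP^\infty$ it is a generator
$S^5\to K(\Z,5)$. Using a loop which generates $\pi_1(\Omega\CP^2)$, we identify
$\Omega\varphi$, as a map of spaces, with the product map
$$
S^1\times\Omega S^5\longrightarrow S^1\times K(\Z,4).
$$
Let $e\in H^1(\Omega B)$ and $\iota\in H^4(\Omega B)$ be the fundamental classes
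of the two factors.

We first bound the Loewy length. In the Leray--Serre spectral sequence of
$K(\Z,5)\to B\to\CP^\infty$, the fundamental class $\iota_5$ transgresses to
$x^3$. So the base vanishes in degrees at least $6$ from the $E_7$-term on. For
every Steenrod operation $\theta$ of positive degree, the transgressive class
$\theta\iota_5$ therefore survives, and is the restriction of a class in $I$. The
suspension of that class restricts to $\pm\theta\iota$ on $K(\Z,4)$.

The algebra $H^*(K(\Z,4))$ is generated by $\iota$ and the classes $\theta\iota$,
and $\iota^p$ is one of the latter. Since $e^2=0$, it follows that
$H^*(\Omega B)/(\sigma I)$ is spanned by the classes $\iota^j$ and $e\iota^j$ with
$0\leq j<p$. Thus $\A(I)$ is concentrated in the degrees $4j$ and $4j+1$ with
$0\leq j<p$.

Consider a non-zero product of homogeneous elements of $\A(I)^+$. Each initial
subproduct has degree $0$ or $1$ modulo $4$, so at most one factor has odd
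degree. The other factors have degree at least $4$, so there are at most $p-1$ of
them. Hence $\ell\ell\,\A(I)\leq p+1$.

We now bound the level from below. The algebra $H^*(\Omega S^5)$ is a divided
power algebra on the image of $\iota$. Therefore
$(\Omega\varphi)^*(e\iota^{p-1})$ is a non-zero class in
$H^{4p-3}(\Omega\CP^2)$. The quotient $\mathcal F_j/\mathcal F_{j-1}$ is a
subquotient of $\Tor_j^{\K[x]/(x^3)}(\K,\K)$. This group is concentrated in total
degree $4k$ if $j=2k$, and in total degree $4k+1$ if $j=2k+1$. In degree $4p-3$
only $j=2p-1$ contributes, so our class does not lie in $\mathcal F_{2p-2}$.
Lemma \ref{lem:bar} gives
$$
L(B,I)\geq\Level_{\CP^2}(F_\varphi)\geq2p .
$$
This completes the proof. \hfill\qed

\end{document}
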